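\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aff}{Aff}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\hq}{/\!\!/}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{vanishing}{Vanishing Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Integral characteristic classes of $3$-manifold bundles]{Fiberwise cycles and the integral vanishing of Miller--Morita--Mumford classes of $3$-manifold bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebert suggested that the Miller--Morita--Mumford classes of a bundle of closed oriented $3$-manifolds might vanish with arbitrary coefficients. We prove this whenever no hyperbolic piece of the fiber has a cusp with a rotational symmetry of order $3$ or $4$. For an arbitrary fiber, we show that all these classes are annihilated by a single integer, independent of the fiber and the degree. The proof compares fiberwise cycles in fibrations with $3$-dimensional fibers.
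\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented $3$-manifold. By a classical theorem of Stiefel, the tangent bundle of $M$ is trivial. This fails in families: the vertical tangent bundle $T^vE$ of an oriented smooth $M$-bundle $q\colon E\to B$ usually has non-trivial characteristic classes. One can still ask whether its fiberwise characteristic \emph{numbers} vanish. These are the Miller--Morita--Mumford classes
\[\kappa_c(E)=q_!\,c(T^vE)\in H^{j-3}(B;A),\qquad c\in H^j(BSO(3);A),\]
where $A$ is an abelian group. Equivalently, they are the classes pulled back along the Madsen--Tillmann map $\alpha\colon\Sigma^\infty B_+\to MTSO(3)$.

Ebert \cite{Eb} deduced from the index theorem for the odd signature operator that these classes vanish rationally. He also proved that they vanish mod $p$ in many cases: for almost all odd $p$ in a given degree, and in infinitely many degrees for a given odd $p$. In \cite[Section 6]{Eb} he suggested that they could vanish with arbitrary coefficients, and asked whether any of them is non-zero modulo some prime (Question 6.0.9 in the arXiv version).

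To state our result, consider the cusped hyperbolic pieces in the JSJ decompositions of the prime summands of $M$. We call the prime $2$ \emph{exceptional} for $M$ if such a piece has an orientation-preserving isometry which preserves a cusp and acts on the first homology of that cusp with order $4$. We call $3$ \emph{exceptional} if the same happens with order $3$. No other prime is exceptional.

\begin{vanishing}
Let $E\to B$ be an oriented smooth $M$-bundle, $A$ an abelian group, and $c\in H^*(BSO(3);A)$.
\begin{enumerate}
\item[(i)] If the exceptional primes of $M$ act invertibly on $A$, then $\kappa_c(E)=0$. In particular, if $M$ has no exceptional primes, then $\alpha$ is zero in cohomology with arbitrary coefficients.
\item[(ii)] In all cases, $12^8\cdot\kappa_c(E)=0$.
\end{enumerate}
\end{vanishing}

There are no exceptional primes if $M$ is geometric, a graph manifold, or a connected sum of such manifolds. More generally, there are none if no hyperbolic piece has a square or hexagonal cusp. For all these manifolds the theorem confirms Ebert's suggestion in full, including the prime $2$. Together with Ebert's argument at the prime $3$ (Remark \ref{rem:three}), it also answers his question negatively for every $M$ and every odd prime.

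The theorem falls short of a complete solution. We do not decide whether the mod $2$ classes vanish when $2$ is exceptional. For the integral classes at an exceptional prime we obtain only the bound (ii), which we have not tried to optimize.

Our proof uses geometrization in place of index theory. It is known that the classes $\kappa_c$ of stable characteristic classes obstruct fiberwise nullbordisms, see Giansiracusa--Tillmann \cite{GT}. The main idea is to replace bordisms, which would have to be constructed coherently over $B$, by maps to fibrations with arbitrary $3$-dimensional fibers. Integration along such a fibration depends only on a class in the third homology of the fiber. An identity between fundamental classes, checked in one fiber, therefore gives an identity between characteristic classes in all degrees. We apply this to torus decompositions, branched coverings and connected sums. The last application uses the space of sphere systems of Boyd--Bregman--Steinebrunner \cite{BBS1}, and includes a variant of their splitting map \cite{BBS2}.

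\medskip

In Section 2, we introduce fiberwise cycles and extend $\kappa_c$ to manifolds with toral boundary. Section 3 treats compact structure groups by means of a formula for branched coverings. In Section 4, we show that the stable vertical tangent bundle descends to the fiberwise classifying space of the fundamental group, and deduce that $\kappa_c$ is additive under connected sums. Section 5 contains the proof of the Vanishing Theorem.

\section{Fiberwise cycles}

Throughout, $3$-manifolds and their bundles are oriented, group actions on them preserve the orientation, and base spaces have the homotopy type of CW complexes. We write $X\hq G$ for the Borel construction.

It suffices to consider stable characteristic classes, by the following lemma.

\begin{lem}\label{lem:stable}
The map $H^*(BSO;A)\to H^*(BSO(3);A)$ is onto for every $A$.
\end{lem}

\begin{proof}
This holds for $A=\ZZ$ and $A=\FF_2$, where the targets are $\ZZ[p_1,W_3]/(2W_3)$ and $\FF_2[w_2,w_3]$. Use CW models of finite type. The cellular cochain complex $C^*(BSO(3))$ is homotopy equivalent to a sum of shifts of $\ZZ$ and of $\ZZ\xrightarrow{2}\ZZ$. Homotopy classes of maps out of these summands are integral and mod $2$ cohomology classes, respectively. Hence $C^*(BSO)\to C^*(BSO(3))$ has a homotopy section. Now tensor with $A$.
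\end{proof}

From now on we fix $c\in H^j(BSO;A)$ and write $\kappa=\kappa_c$.

Let $Y\to B$ be a fibration whose fibers are homotopy equivalent to CW complexes of dimension at most $3$. A \emph{fiberwise cycle} is a section $z$ of the local system $b\mapsto H_3(Y_b;\ZZ)$. The edge homomorphism of the Serre spectral sequence, followed by evaluation on $z$, defines
\[\int_z\colon H^j(Y;A)\to H^{j-3}(B;H^3(Y_b;A))\to H^{j-3}(B;A).\]
For the fundamental class of a bundle of closed $3$-manifolds, this is the usual fiber integration. The construction commutes with base change and has the following properties.
\begin{enumerate}
\item[(a)] It is additive in $z$.
\item[(b)] For a map $g\colon Y\to Y'$ of two such fibrations over $B$, we have $\int_z g^*y=\int_{g_*z}y$. In particular, $\int_z g^*y=0$ if the fibers of $Y'$ have dimension at most $2$.
\item[(c)] If $Y\to B$ factors through a finite covering $B'\to B$, then integration over $B$ is integration over $B'$ followed by the transfer.
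\end{enumerate}
We use (c) to pass from disconnected to connected fibers without further comment.

Let $E\to B$ be a bundle whose fiber $N$ is a compact $3$-manifold with toral, possibly empty, boundary. Let $\widehat N$ be obtained by attaching a cone to each boundary component, and let $\widehat E\to B$ be the associated bundle. The inclusion of the affine group $\Aff(T^2)\to\Diff(T^2)$ is a homotopy equivalence \cite{EE}. So the boundary tori admit fiberwise affine structures of the standard type, uniquely up to homotopy. Together with collars, these give a flat connection with trivial holonomy on the restriction of $TN$ to each boundary torus. The spaces of parallel sections then extend $T^vE$ over the cones, to a vector bundle $\widehat T$ on $\widehat E$. Its isomorphism class is independent of the choices.

\begin{defn}
For a bundle with toral boundary, we set $\kappa(E)=\int_{[\widehat N]}c(\widehat T)$.
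\end{defn}

\begin{prop}\label{prop:cut}
Let $E'$ be obtained by cutting $E$ along a subbundle whose fibers are disjoint unions of tori in the interior of $N$. Then $\kappa(E')=\kappa(E)$.
\end{prop}

\begin{proof}
Choose affine structures and bicollars for these tori, and use them on the new boundary components of $E'$. Let $Y$ be obtained from $\widehat E$ by attaching one cone to each of the tori. As above, $\widehat T$ extends over $Y$. Both $\widehat E$ and $\widehat{E'}$ map to $Y$, compatibly with the vector bundles. The two fundamental classes have the same image, because $\widehat{E'}$ covers each new cone twice, with opposite orientations. The claim follows from (b).
\end{proof}

\begin{lem}\label{lem:circle}
If the structure group of $E$ preserves a locally trivial circle fibration $N\to S$, then $\kappa(E)=0$.
\end{lem}

\begin{proof}
We have a circle bundle $g\colon E\to F$ over a bundle $F\to B$ of compact surfaces. Reduce its structure group to $O(2)$, and choose a connection and a Riemannian metric along the fibers of $F$, of product form near the boundary. Then
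\[T^vE\cong g^*(T^vF\oplus\lambda),\]
where $\lambda$ is the orientation line bundle of $g$.

Along each circle in $\partial S$, the bundle $TS\oplus\lambda$ has a frame which is canonical up to signs: the unit tangent, the unit normal, and a unit section of $\lambda$. On the torus above the circle, the first and third of these lift to commuting vector fields, so they define an affine structure. We use the frames to extend $T^vF\oplus\lambda$ over cones on the boundary circles, and the affine structures to define $\widehat T$. Then $\widehat T$ is pulled back from a bundle with $2$-dimensional fibers, and (b) applies.
\end{proof}

Let $K=(S^1\times S^1)\rtimes\{\pm1\}$ act on $S^1\times D^2\subset\mathbb C^2$ by rotations and simultaneous complex conjugation. It preserves the fibration over $D^2$, so Lemma \ref{lem:circle} applies to solid torus bundles with structure group $K$.

\begin{prop}\label{prop:seifert}
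If the structure group of $E$ preserves a Seifert fibration of $N$, then $\kappa(E)=0$.
\end{prop}

\begin{proof}
Cut along the boundaries of a continuous family of fibered tubular neighborhoods of the singular fibers. By Proposition \ref{prop:cut} and Lemma \ref{lem:circle}, it remains to consider the resulting bundle of solid tori. Its structure group preserves the orientation of the boundary torus and two different slopes, the meridian and the regular fiber. So it acts by $\pm1$ on the first homology of the boundary. The group of all such diffeomorphisms of $S^1\times D^2$ is homotopy equivalent to $K$, by \cite{EE} and the contractibility of $\Diff_\partial(S^1\times D^2)$ \cite[Appendix]{Ha83}.
\end{proof}

\section{Compact structure groups}

For a compact Lie group $G$ acting smoothly on $N$, we write $\kappa_G(N)\in H^*(BG;A)$ for the class of the bundle $N\hq G\to BG$. A $G$-invariant class in the third homology of a $3$-dimensional $G$-complex is a fiberwise cycle for its Borel construction.

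\subsection{Branched coverings}

Let $G$ be a non-trivial finite $p$-group acting faithfully on a compact connected $3$-manifold $N$ with toral boundary. Choose an invariant metric which is flat on the boundary and a product near it. Let $C\subset G$ be a central subgroup of order $p$. Its fixed set $L$ is a $G$-invariant disjoint union of circles and properly embedded arcs. We call a boundary torus \emph{rotated} if it meets $L$.

The quotient $N/C$ is a smooth $G/C$-manifold, with the quotient map modelled on $w\mapsto w^p$ in the planes normal to $L$. The rotated tori become spheres, and the other boundary components of $N/C$ are tori. Since finite group actions on $S^2$ are smoothly conjugate to orthogonal ones, we can fill the spheres equivariantly with balls. We denote the resulting $G/C$-manifold by $N'$.

Put $m_2=16$, $m_3=9$, and $m_p=1$ for $p\geq5$.

\begin{prop}\label{prop:branched}
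The class $\kappa_G(N)-p\,\kappa_G(N')$ is zero if there are no rotated tori. For $j\geq4$, it is always annihilated by $m_p^4$.
\end{prop}

\begin{proof}
Regarding the new balls as cones, we obtain the quotient map $f\colon\widehat N\to\widehat N/C=\widehat{N'}$. Let $U\subset\widehat N$ be the union of a closed invariant tubular neighborhood of $L$ and the cones on the rotated tori. Let $V$ be the closure of its complement. On $V\cap N$ the map $f$ is a local diffeomorphism, and on the unrotated tori it is a covering of flat tori. Its derivative therefore gives an equivariant isomorphism $\widehat T\cong f^*\widehat{T'}$ over $V$.

Attach $U$ to $\widehat{N'}$ along $f|_{U\cap V}$, and glue the vector bundles by this isomorphism. We obtain a $3$-dimensional $G$-complex $Y$ with a $G$-vector bundle $\eta$. Let $g\colon\widehat N\to Y$ be the identity on $U$ and $f$ on $V$. Then $g^*\eta=\widehat T$.

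Let $Z\subset Y$ be the union of the attached copy of $U$ and of $f(U)\subset\widehat{N'}$. The class
\[z=g_*[\widehat N]-p\,[\widehat{N'}]\in H_3(Y)\]
vanishes in $H_3(Y,Z)=H_3(\widehat{N'},f(U))$, since $f$ has degree $p$. So it is an invariant element of the subgroup $H_3(Z)\subset H_3(Y)$. By (a) and (b),
\begin{equation}\label{eq:branched}
\kappa_G(N)-p\,\kappa_G(N')=\int_z c(\eta|_Z).
\end{equation}
Write $Z=Z_0\sqcup Z_1$, where $Z_0$ comes from the circles of $L$, and $Z_1$ comes from its arcs and the rotated tori.

We claim that $Z_0$ does not contribute to \eqref{eq:branched}. Let $H$ be the stabilizer of a circle in $L$, with angular coordinate $\theta$ proportional to arc length. The normal bundle has an $H$-invariant orthogonal connection. Adding a constant multiple of $J\,d\theta$, where $J$ is the normal rotation by $\pi/2$, makes the holonomy trivial. The new connection is still invariant, because an element which reverses the circle changes the signs of both $J$ and $d\theta$. Thus the tubular neighborhood is identified with $S^1\times D^2$ so that $H$ acts through $K$ and $f(\theta,w)=(\theta,w^p)$.

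The corresponding component of $Z_0$ is then equivariantly the product of $S^1$ with a $2$-complex $D^2\cup D^2$. The tangent bundle of $S^1$ is pulled back from a representation of $H$, and the derivative of $f$ is independent of $\theta$. Hence $\eta$ is equivariantly pulled back from the $2$-complex, and the claim follows from (b) and (c).

It remains to consider $Z_1$. It is empty unless there is a rotated torus, which forces $p\in\{2,3\}$. The stabilizer of a rotated torus acts faithfully on it by orientation-preserving isometries. Its linear part is a $p$-subgroup of $SL_2(\ZZ)$, so it has order at most $4$ for $p=2$ and order $3$ for $p=3$. Its translations commute with a rotation of order $p$, so there are at most $4$, respectively $3$, of them. The order of the stabilizer therefore divides $m_p$. The same holds for the stabilizer of an arc, since a subgroup of index at most $2$ fixes an endpoint and acts on the torus there by rotations.

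Consequently all isotropy groups of the $3$-dimensional $G$-complex $Z_1$ have order dividing $m_p$. Consider the spectral sequence of the skeletal filtration,
\[E_1^{s,t}=\bigoplus_{\sigma}H^t(G_\sigma;A)\ \Longrightarrow\ H^{s+t}(Z_1\hq G;A),\]
where $\sigma$ runs over the orbits of $s$-cells. It has at most four non-zero columns, and its terms with $t>0$ are annihilated by $m_p$. So $m_p^4$ annihilates $c(\eta|_{Z_1})$ if $j\geq4$.
\end{proof}

\subsection{Vanishing results}

\begin{thm}\label{thm:compact}
If a compact Lie group $G$ acts smoothly on a closed $3$-manifold $N$, then $\kappa_G(N)=0$.
\end{thm}

\begin{proof}
For the trivial group this holds because $N$ is parallelizable. For a $p$-group, we argue by induction on its order. By (c) and base change, we may assume that $N$ is connected and the action is faithful. Then $\kappa_G(N)=p\,\kappa_G(N')$ by Proposition \ref{prop:branched}, and $\kappa_G(N')$ is inflated from $\kappa_{G/C}(N')=0$. The case of a finite group follows by restriction to the Sylow subgroups.

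The passage to compact groups is standard. Since $BSO$ has finite type, we may assume that $A$ is finitely generated. By the Becker--Gottlieb transfer \cite{BG}, we may replace $G$ by the normalizer of a maximal torus $T$. Since $T/T_{\mathrm{tors}}$ is uniquely divisible, $G$ contains a countable locally finite subgroup $G_\infty$ which is an extension of $\pi_0G$ by $T_{\mathrm{tors}}$. For every $m>0$,
\[H^*(BG;A/mA)\cong H^*(BG_\infty;A/mA)\cong\lim_{F}H^*(BF;A/mA),\]
where $G_\infty$ is discrete and $F$ runs over its finite subgroups. So $\kappa_G(N)$ vanishes with coefficients in $A/mA$ for every $m$. As $A$ is finitely generated and $BG$ has finite type, it is zero.
\end{proof}

\begin{prop}\label{prop:cusped}
Let a finite $p$-group $G$ act on a compact $3$-manifold $N$ with toral boundary.
\begin{enumerate}
\item[(i)] If the stabilizer of each boundary torus acts on its first homology through $\{\pm1\}$, then $\kappa_G(N)=0$.
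\item[(ii)] In general, $m_p^4\cdot\kappa_G(N)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For an invariant flat structure, each stabilizer acts on its torus by maps $x\mapsto\pm x+a$, that is, through $K$. So we can close up $N$ equivariantly with solid tori on which the stabilizers act through $K$. Now apply Theorem \ref{thm:compact}, Proposition \ref{prop:cut} and Lemma \ref{lem:circle}.

(ii) For $j\leq3$ the class has degree at most $0$. It is then detected on the trivial subgroup, where (i) applies. For $j\geq4$, use Proposition \ref{prop:branched} and induction on the order of $G$, as in the previous proof.
\end{proof}

\section{Connected sums}

Let $M$ be a closed connected $3$-manifold with fundamental group $\pi$ and universal cover $\widetilde M$. Write $D=\Diff^+(M)$ and let $E\to B=BD$ be the universal bundle. We will use the homotopy equivalences
\[SO(4)\simeq\Homeo^+(S^3),\qquad O(3)\simeq\Homeo(\RR^3),\qquad\Diff(P)\simeq\Homeo(P)\]
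for closed $3$-manifolds $P$, which follow from the work of Cerf and Hatcher \cite{Ce,Ha83}. Thus topological bundles of closed $3$-manifolds can be smoothed, and their vertical tangent bundles are determined by their vertical tangent microbundles.

\subsection{Descent of the tangent bundle}

A \emph{separating system} is a disjoint union $\Sigma\subset M$ of finitely many smooth spheres which cuts $M$ into punctured irreducible manifolds. We count $S^3$ as irreducible. The following consequence of geometrization is well known.

\begin{lem}\label{lem:ends}
The end compactification $\overline M$ of $\widetilde M$ is homeomorphic to $S^3$.
\end{lem}

\begin{proof}
The universal cover of a closed irreducible $3$-manifold is $S^3$ or $\RR^3$. So the preimage of a separating system decomposes $\widetilde M$ into a tree of pieces, each of which is $S^3$ or $\RR^3$ with a locally finite family of balls removed. Hence $\widetilde M$ is exhausted by compact punctured $3$-spheres $X_1\subset\operatorname{int}X_2\subset\cdots$, and we may assume that no component of $\widetilde M\setminus X_k$ is relatively compact. Embed the $X_k$ compatibly in $S^3$, so that the balls complementary to $X_k$ have diameter less than $1/k$. The points outside the image of $\widetilde M$ then correspond to nested sequences of complementary components, that is, to ends. This identifies $S^3$ with $\overline M$.
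\end{proof}

Let $\widetilde D$ be the group of all lifts of elements of $D$ to $\widetilde M$. It is an extension of $D$ by $\pi$, so $B\widetilde D\to B$ is a fibration with fiber $B\pi$. The map
\[E\simeq\widetilde M\hq\widetilde D\longrightarrow B\widetilde D\]
is the fiberwise Postnikov truncation $\tau_{\leq1}$. The action of $\widetilde D$ extends continuously to $\overline M$. By Lemma \ref{lem:ends}, $\overline M\hq\widetilde D$ is the sphere bundle of an oriented vector bundle $\xi$ of rank $4$ over $B\widetilde D$.

\begin{lem}\label{lem:descent}
Let $\Omega$ be a topological $3$-manifold with a $\widetilde D$-action and an equivariant local homeomorphism to $\overline M$. Then $T^v(\Omega\hq\widetilde D)\oplus\RR$ is the pull-back of $\xi$. In particular, $T^vE\oplus\RR$ is the pull-back of $\xi$.
\end{lem}

\begin{proof}
The vertical tangent microbundle of $\Omega\hq\widetilde D$ is pulled back from that of the sphere bundle $S(\xi)$, and $T^vS(\xi)\oplus\RR$ is the pull-back of $\xi$.
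\end{proof}

\subsection{The bundle of summands}

Let $P_1,\dots,P_n$ be the irreducible prime summands of $M$ other than $S^3$. Let $\mathcal H$ be the set of all conjugates of their fundamental groups in $\pi$. By the Kurosh theorem, $\mathcal H$ is preserved by all automorphisms of $\pi$. For $H\in\mathcal H$, let $\Omega_H\subset\overline M$ be the complement of the set of ends at which the $H$-orbits in $\widetilde M$ accumulate. We define $D$-spaces
\[\mathbf M=\Bigl(\coprod_{H\in\mathcal H}\widetilde M\Bigr)\Big/\pi\ \subset\ \mathbf P=\Bigl(\coprod_{H\in\mathcal H}\Omega_H\Bigr)\Big/\pi .\]
There is a $D$-equivariant covering map $\mathbf M\to M$.

To describe $\mathbf P$, choose a separating system $\Sigma$, and let $R(\Sigma)$ be the union of those components of $M\setminus\Sigma$ which are not simply connected. They are punctured copies of the $P_i$. Each $H\in\mathcal H$ is the stabilizer of exactly one component $R_H$ of the preimage of $R(\Sigma)$ in $\widetilde M$. This gives a canonical lift $R(\Sigma)\subset\mathbf M$.

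If $H$ is finite, then $\Omega_H=\overline M$. Otherwise the closure of $R_H$ in $\widetilde M$ has one end, and $\Omega_H$ is the complement of the corresponding point of $\overline M$. In both cases $\Omega_H$ is simply connected. By the Schoenflies theorem, $\Omega_H\setminus R_H$ is a disjoint union of closed balls. They are locally finite in $\Omega_H$ and are permuted freely by $H$. Thus $\mathbf P$ is obtained from $R(\Sigma)$ by filling in finitely many balls, and
\[\mathbf P\cong P_1\sqcup\dots\sqcup P_n.\]
Each of these balls meets $\mathbf M$ in a copy of one side of a sphere in $\widetilde M$, which is simply connected.

Let $E'\to B$ be a smoothing of the bundle $\mathbf P\hq D$. A bundle with this fiber was first constructed, in a different way, in \cite{BBS2}. We will not need to compare the two.

\begin{thm}\label{thm:sum}
We have $\kappa(E)=\kappa(E')$.
\end{thm}

\begin{proof}
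If $n=0$, then $B\pi$ is homotopy equivalent to a graph, so $\kappa(E)=0$ by Lemma \ref{lem:descent} and (b). If $M=P_1$, then $E'=E$. So we may assume that $M$ is not prime.

Consider the topological poset of separating systems in which no two spheres are isotopic, ordered by inclusion. The realization of its nerve is contractible \cite[Section 3]{BBS1}. Let $\mathcal C$ be the topologically enriched category whose objects are these systems, and whose morphisms $\Sigma\to\Sigma'$ are the elements $\varphi\in D$ with $\varphi(\Sigma)\subset\Sigma'$. By isotopy extension, $B\mathcal C$ is equivalent to the Borel construction of $D$ acting on that realization. Hence the forgetful map $B\mathcal C\to BD$ is a weak equivalence. A functor from $\mathcal C$ to spaces which sends all morphisms to weak equivalences therefore determines a fibration over $B$. The $D$-spaces $M$ and $\mathbf P$ determine $E$ and $E'$.

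The closed subspaces
\[Q=M\setminus R(\Sigma),\qquad\mathbf Q=\mathbf M\setminus R(\Sigma),\qquad\mathbf D=\mathbf P\setminus R(\Sigma)\]
increase with $\Sigma$, so they are functors on $\mathcal C$. For a pair $(X,X_0)$, let $\Lambda(X,X_0)$ be the homotopy pushout of $X\leftarrow X_0\to\tau_{\leq1}X_0$. The map $X\to\Lambda(X,X_0)$ induces an equivalence of fundamental groupoids. We obtain natural transformations
\begin{equation}\label{eq:zigzag}
M\longrightarrow\Lambda(M,Q)\longleftarrow\Lambda(\mathbf M,\mathbf Q)\xrightarrow{\ \simeq\ }\Lambda(\mathbf P,\mathbf D)\xleftarrow{\ \simeq\ }\mathbf P.
\end{equation}
To see that the last two are equivalences, let $\overline R$ be the compact manifold with interior $R(\Sigma)$ obtained by cutting along $\Sigma$. The components of $\mathbf Q$ and $\mathbf D$ are simply connected and correspond to the boundary spheres of $\overline R$. So all three spaces on the right are equivalent to $\overline R$ with these spheres coned off.

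Put $Y(\Sigma)=\Lambda(M,Q)$. It is the homotopy pushout of $\overline R\leftarrow\partial\overline R\to\tau_{\leq1}Q$. The space $Q$ is a union of $2$-spheres and punctured $3$-spheres, so $\tau_{\leq1}Q$ is equivalent to a graph. Thus, up to homotopy, $Y(\Sigma)$ is obtained from $\mathbf P$ by attaching cells of dimension $0$ and $1$. In particular it is $3$-dimensional, and $\mathbf P\to Y(\Sigma)$ is an isomorphism on $H_i(-;\ZZ\pi)$ for $i\geq2$. Since $\pi_1Y(\Sigma)=\pi$, Whitehead's theorem shows that the functor $Y$ sends all morphisms to weak equivalences. So \eqref{eq:zigzag} gives maps of fibrations
\[E\longrightarrow Y\longleftarrow E'\]
over $B$. The classes $[M]$ and $[\mathbf P]$ have the same image $z\in H_3(Y(\Sigma))$. Indeed, this group injects into $H_3(Y(\Sigma),\tau_{\leq1}Q)=H_3(\overline R,\partial\overline R)$, where both become the fundamental class.

As $E\to Y$ is a fiberwise equivalence on $\tau_{\leq1}$, the map $E\to B\widetilde D$ factors through $Y$. The resulting map $E'\to B\widetilde D$ is the projection from $E'\simeq(\coprod_H\Omega_H)\hq\widetilde D$: the two agree on $\mathbf M\hq D$, and $\mathbf M\to\mathbf P$ is an equivalence on $\tau_{\leq1}$. By Lemma \ref{lem:descent}, the pull-back of $\xi$ to $Y$ therefore restricts to the stable vertical tangent bundles of both $E$ and $E'$. By (b),
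\[\kappa(E)=\int_z c(\xi)=\kappa(E').\qedhere\]
\end{proof}

\section{Proof of the Vanishing Theorem}

\subsection{Recollections}

We use the following known results on diffeomorphism groups. See \cite[Sections 4 and 5]{BBS1} for an account with further references.

\begin{enumerate}
\item[(D1)] Let $P$ be a closed irreducible manifold which is hyperbolic, non-Haken Seifert fibered (this includes the spherical case), or a torus bundle with Sol geometry. Then $\Isom(P)\to\Diff(P)$ is a homotopy equivalence for a suitable geometric metric. This is the generalized Smale conjecture; see in particular \cite{Ha83,Ga,HKMR,BK}.

\item[(D2)] For a closed flat manifold $P$, the inclusion $\Aff(P)\to\Diff(P)$ is a homotopy equivalence. For a hyperbolic manifold $N$ of finite volume with truncated cusps, so is the inclusion of the finite group $\Isom(N)$. Both statements follow from the theorems of Waldhausen, Hatcher and Ivanov on Haken manifolds \cite{Wa,Ha76,Iv,Ha83}, together with Bieberbach and Mostow--Prasad rigidity.

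\item[(D3)] Let $N$ be a Haken Seifert manifold with a Seifert fibration whose isotopy class is preserved by $\Diff(N)$. Then the inclusion of the group of fiber-preserving diffeomorphisms is a homotopy equivalence \cite{HKMR}. Such a fibration exists unless $N$ is $S^1\times D^2$, $T^2\times I$, or closed and flat. Indeed, in the other cases the fibration is unique up to isotopy, except for the twisted $I$-bundle over the Klein bottle, whose two fibrations have different base orbifolds.

\item[(D4)] If $P$ is closed, irreducible and not a torus bundle, then the inclusion of the group of diffeomorphisms preserving the union of the JSJ tori is a homotopy equivalence. This follows from the uniqueness of the JSJ decomposition and \cite{Ha76,Iv,Ha83}.
\end{enumerate}

\subsection{Reduction to cusped hyperbolic manifolds}

\begin{thm}\label{thm:reduction}
Let $E\to B$ be an $M$-bundle over a connected space. There are finitely many cusped hyperbolic pieces $N_i$ of prime summands of $M$, finite coverings $B_i\to B$, and maps $\varphi_i\colon B_i\to BG_i$ with $G_i=\Isom^+(N_i)$, such that
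\[\kappa(E)=\sum_i\operatorname{tr}_{B_i/B}\,\varphi_i^*\,\kappa_{G_i}(N_i).\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:sum} and (c), we may assume that $M$ is irreducible. In the cases listed in (D1), the structure group reduces to a compact Lie group, and $\kappa(E)=0$ by Theorem \ref{thm:compact}.

Suppose that $M$ is flat, so that the structure group reduces to $\Aff(M)$ by (D2). The first Betti number of $M$ is $0$, $1$ or $3$. In the first case $M$ is the Hantzsche--Wendt manifold and $\Aff(M)$ is finite, so Theorem \ref{thm:compact} applies. In the second case the identity component of $\Aff(M)$ is a circle, whose orbits form an invariant Seifert fibration, so Proposition \ref{prop:seifert} applies. In the third case $M=T^3$ and $T^vE$ is pulled back from $B$, so (b) applies. Hence $\kappa(E)=0$ for all flat manifolds. For the remaining Seifert manifolds, $\kappa(E)=0$ by (D3) and Proposition \ref{prop:seifert}.

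By geometrization, in all other cases $M$ has a non-empty JSJ decomposition and is not a torus bundle. By (D4) we can cut $E$ along the JSJ tori, and this does not change $\kappa$ by Proposition \ref{prop:cut}. The Seifert pieces contribute zero, by (D3) and Proposition \ref{prop:seifert}. The other pieces are cusped hyperbolic. Their contribution has the stated form by (c) and (D2).
\end{proof}

\begin{proof}[\textbf{Proof of the Vanishing Theorem}]
By Lemma \ref{lem:stable} and Theorem \ref{thm:reduction}, it suffices to consider $\kappa_G(N)$, where $N$ is a cusped hyperbolic piece and $G=\Isom^+(N)$. A class in $H^*(BG;A)$ vanishes if it vanishes on a Sylow subgroup $G_p$ for every prime $p$.

The stabilizer in $G_p$ of a boundary torus acts on its first homology through a $p$-subgroup of $SL_2(\ZZ)$. If $p$ is not exceptional, this subgroup lies in $\{\pm1\}$, so $\kappa_{G_p}(N)=0$ by Proposition \ref{prop:cusped}(i). If $p$ is exceptional, then $\kappa_{G_p}(N)$ is annihilated by $m_p^4$, by Proposition \ref{prop:cusped}(ii). Since $m_p$ is a power of $p$, this proves (i). Since $m_2^4m_3^4=12^8$, it also proves (ii).
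\end{proof}

\begin{rem}\label{rem:three}
For $A=\FF_3$ no hypothesis on $M$ is needed, by Ebert's argument with Steenrod operations \cite[Section 6]{Eb}. The Thom class $u\in H^{-3}(MTSO(3);\FF_3)$ satisfies $\mathcal P^ku=(-1)^kp_1^ku$, and these classes form a basis. Since $\alpha^*u=0$ for degree reasons, $\alpha^*=0$. A positive answer to Ebert's question could therefore only come from $p=2$ and a manifold for which $2$ is exceptional.
\end{rem}

\begin{rem}
The conclusion of the Vanishing Theorem cannot be strengthened to a nullhomotopy of $\alpha$. The sphere $S^3$ has no exceptional primes, but its Madsen--Tillmann map is essential \cite[Section 6]{Eb}.
\end{rem}

\end{document}
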